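\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\OptOn}{\mathrm{OPT}_{\mathrm{on}}}

\title{Optimal Approximation for Edge-Weighted\\ Two-Stage Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the optimum online policy can be approximated in edge-weighted two-stage bipartite matching. In this problem, one batch of online nodes must be matched before a second batch is drawn from a known distribution. We give a polynomial-time $(5/6-\epsilon)$-approximation for arbitrary distributions, and we show that $5/6+\epsilon$ is Unique-Games-hard. The best previous ratio, due to Pollner, Saberi, and Wikum, was $2\sqrt2-2\approx0.828$, which is the integrality gap of the natural linear program.

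Our algorithm solves a semidefinite relaxation and scales down the first-stage fractional matching by correlated random factors before rounding it. To analyze the second stage, we average the largest and the smallest Walrasian prices of the realized graph. This reduces the expected weight of a maximum matching to an inequality about a single online node, without changing the fractional solution.
\end{abstract}

\section{Introduction}

An instance of two-stage bipartite matching has a set $I$ of offline nodes and two batches $B_1,B_2$ of online nodes. The edges at $B_1$ are known from the start. The edges at $B_2$ are drawn from a known distribution $\mathcal D$, and are seen only after the algorithm has committed to a matching of $B_1$. The offline nodes that remain may then be matched to $B_2$. Edges have nonnegative weights, and the benchmark is the expected weight collected by the best online policy.

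The model describes a platform that dispatches requests in rounds and has a forecast of the next round. Feng, Niazadeh, and Saberi \cite{FNS21} introduced it for ride hailing, and gave approximation algorithms for unweighted and vertex-weighted graphs with independent arrivals.

Pollner, Saberi, and Wikum \cite{PSW25} treated arbitrary distributions. They obtained the ratio $7/8$ for vertex weights and $2\sqrt2-2$ for edge weights. Both ratios equal the integrality gaps of their linear program, so any improvement needs a stronger relaxation, and they suggested one that tracks higher moments. They also showed that the problem has no PTAS unless $\mathsf P=\mathsf{NP}$.

\subsection{Our Results}

We show that second moments do improve the edge-weighted ratio, and that they give the best ratio possible. Let $n$ be the number of nodes and $|\mathcal D|$ the size of the support of $\mathcal D$.

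\begin{theorem}\label{thm:alg}
For every $\epsilon>0$, edge-weighted two-stage bipartite matching has a randomized $(5/6-\epsilon)$-approximation to the optimum online policy that runs in time $\mathrm{poly}(n,|\mathcal D|,1/\epsilon)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, it is Unique-Games-hard to approximate the value of the optimum online policy within a factor $5/6+\epsilon$. This holds even if the second batch is a single node of degree at most two.
\end{theorem}

A proof of Khot's Unique Games Conjecture \cite{Kho02} appears in the recent preprint \cite{Ope26}. With that result, Theorem~\ref{thm:hard} gives NP-hardness.

\paragraph{Sample-based bounds.} As in \cite{PSW25}, samples from $\mathcal D$ suffice. Let $\OptOn$ be the optimum value, and let $W$ bound the weight of a second-stage matching. By Hoeffding's inequality and a union bound, $O\bigl((W/\epsilon\OptOn)^2(n+\log\frac1\epsilon)\bigr)$ samples estimate the expected second-stage value of every subset of $I$ within $\epsilon\OptOn$, with probability $1-\epsilon$. Our algorithm, run on the empirical distribution, then has ratio $5/6-O(\epsilon)$.

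\subsection{Our Techniques}

The \textsf{Round-Augment} algorithm of \cite{PSW25} multiplies the first-stage fractional matching by a constant and rounds it. We keep this outline, but give each offline node a random multiplier with mean $5/6$. The multipliers are obtained by thresholding correlated Gaussians from a semidefinite program (SDP).

The critical configuration is a second-stage node with two neighbors, each used half of the time in the first stage, but never both at once. Their Gaussians are opposite. Each multiplier is $1/2$ with probability $1/3$ and is $1$ otherwise, and the two are never both $1/2$. Hence both neighbors are taken with probability at most $\frac14\cdot\frac23=\frac16$.

The difficulty is to handle all second-stage graphs. The analysis of \cite{PSW25} cancels cycles in the fractional matching until it is a forest. That operation does not preserve the SDP constraints, and our multipliers may be positively correlated. We work in the dual instead. The smallest price of an online node after an offline node is added is at most its largest price before. This gives a bound that is local to each online node and convex in the fractional matching. Convexity leaves a few explicit cases, which we settle by elementary inequalities.

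For hardness, the second stage has the same form as in the integrality gap example of \cite{PSW25}. The first stage is a matching problem on the hypercube. Every dictator half-cube can be matched. In contrast, any matchable set without influential coordinates has local density at most about $1/2$ almost everywhere.

\subsection{Further Related Work}

Approximation of the optimum online policy for fully sequential matching is studied in \cite{PPSW21,BDP25,NSW25}, and a recent hardness result is in \cite{TY26}. The constant $2\sqrt2-2$ is optimal for rounding a two-stage fractional matching without knowledge of the second stage \cite{NSW25,PSW25}. Our rounding avoids this bound because its correlations depend on $\mathcal D$.

Rounding an SDP by Gaussian thresholds goes back to \cite{GW95,LLZ02}, and has been used for coverage problems with a cardinality constraint \cite{FSS24}. Splitting the weight of an online node into levels is standard; see, e.g., \cite{BDP25}. Our reduction uses the dictatorship-test framework and influence decoding of \cite{KKMO07}.

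\section{Model and Preliminaries}

The first-stage edges are $E\subseteq B_1\times I$. A scenario $\theta\sim\mathcal D$ determines the second-stage edges $E^\theta\subseteq B_2\times I$. For $A\subseteq I$, let $\nu_\theta(A)$ be the maximum weight of a matching between $A$ and $B_2$. Then
\[
\OptOn=\max_{M}\bigl(w(M)+\E_\theta\,\nu_\theta(I\setminus V(M))\bigr),
\]
where $M$ ranges over matchings in $E$. We write $a^+=\max\{a,0\}$, and give weight zero to non-edges.

\paragraph{Dependent rounding.} The procedure of \cite{GKPS06} turns a fractional matching $x$ into a random matching with marginals $x$. We need the following consequence of the pipage argument of \cite{CCPV11}.

\begin{fact}\label{fact:round}
Let $A$ be the set of offline nodes left unmatched by dependent rounding of $x$. Let $\tilde A$ contain each $i$ independently with probability $1-\sum_a x_{ia}$. Then $\E\,\nu_\theta(A)\ge\E\,\nu_\theta(\tilde A)$ for every $\theta$.
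\end{fact}

\begin{proof}
The function $\nu_\theta$ is submodular \cite{Sha62}. Its multilinear extension is therefore convex in the directions $e_i$ and $e_i-e_j$. Each rounding step makes a mean-zero alternating change along a cycle or a path. This fixes the vector of offline degrees or moves it in one of those directions.
\end{proof}

\paragraph{Extreme prices.} Fix $\theta$ and write $\nu=\nu_\theta$. Let $\nu^{-b}$ and $\nu^{+b}$ be the same function after $b\in B_2$ is deleted or duplicated, respectively. Put
\[
\overline u_b(A)=\nu(A)-\nu^{-b}(A),\qquad \underline u_b(A)=\nu^{+b}(A)-\nu(A).
\]
These are the largest and smallest Walrasian prices when the nodes of $A$ are unit-demand buyers \cite{Leo83,GS99}. In particular, both vectors are optimal dual solutions:
\begin{equation}\label{eq:dual}
\nu(A)=\sum_b u_b+\sum_{i\in A}\max_b\,(w_{ib}-u_b)^+\qquad\text{for }u\in\{\overline u(A),\underline u(A)\}.
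\end{equation}

\paragraph{Gaussian thresholds.} Let $t_*\approx0.4307$ be the value that a standard Gaussian exceeds with probability $1/3$. For standard Gaussians $g,g'$ with correlation $\rho$, define
\[
C(\rho)=\tfrac14\Cov\bigl(\one[g>t_*],\one[g'>t_*]\bigr).
\]

\begin{fact}\label{fact:gauss}
We have $C(\rho)\le\rho/36$ for $\rho\le0$, and $C(\rho)\le\rho/18$ for $\rho\ge0$. For all $\rho$, we have $C(\rho)\le0.032\max\{\rho,-\frac12\}+0.0236\rho^+$.
\end{fact}

This fact, and every later one, is proved in Appendix~\ref{app}.

\section{SDP Relaxation and Two-Stage Matching Algorithm}

\paragraph{SDP relaxation.} We add second moments to the linear program of \cite{PSW25}. The variable $p_i$ represents the probability that $i$ is available in stage two, and $o_{ij}$ the probability that $i$ and $j$ both are. All variables are nonnegative, and $x$ and $y^\theta$ are supported on $E$ and $E^\theta$.
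\begin{align}
\max\quad&\sum_{i,a}w_{ia}x_{ia}+\E_\theta\sum_{i,b}w_{ib}y^\theta_{ib}\tag{SDP}\label{sdp}\\
\text{s.t.}\quad&\sum_i x_{ia}\le1,\qquad\sum_i y^\theta_{ib}\le1,\qquad\sum_b y^\theta_{ib}\le p_i=1-\sum_a x_{ia},\notag\\
&o_{ii}=p_i,\qquad(o_{ij}-p_ip_j)_{i,j}\succeq0,\notag\\
&o_{ij}\le(p_i-y^\theta_{ib})+(p_j-y^\theta_{jb}),\notag\\
&o_{ij}+o_{ik}+o_{jk}\le\tfrac32\textstyle\sum_{l\in\{i,j,k\}}(p_l-y^\theta_{lb}).\notag
\end{align}
The constraints range over all $a,b,\theta$ and all distinct $i,j,k$. A deterministic policy gives a feasible point with $o_{ij}=p_ip_j$. Indeed, if $N\ge1$ of the listed nodes are available, then at least $N-1$ of these are not matched to $b$. So the value of \eqref{sdp} is at least $\OptOn$.

\paragraph{Algorithmic framework.} Let $\gamma=\sqrt{21/20}$ and $\sigma_i=\sqrt{p_i(1-p_i)}$. Set
\[
c_i=0\quad\text{if }p_i<\tfrac15,\qquad c_i=\min\{\gamma\sigma_i,\,1-p_i\}\quad\text{otherwise.}
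\]
The two terms in the minimum cross at $p_i=20/41$. The algorithm is as follows.
\begin{enumerate}
\item Solve \eqref{sdp}.
\item Sample jointly Gaussian standard variables $(g_i)$ with correlations $\rho_{ij}=(o_{ij}-p_ip_j)/(\sigma_i\sigma_j)$. If $\sigma_i=0$, take $g_i$ independent of the others. Let $\xi_i=\one[g_i>t_*]$.
\item For each $i$, scale the values $x_{ia}$ by a common factor so that they sum to
\[
m_i=\tfrac56(1-p_i)+\tfrac16c_i(1-3\xi_i).
\]
Apply dependent rounding to the result, and commit to this matching.
\item After seeing $\theta$, add a maximum weight matching on the available nodes.
\end{enumerate}
Since $0\le c_i\le1-p_i$, we have $\frac12(1-p_i)\le m_i\le1-p_i$. So the scaled vector is a fractional matching. Each first-stage edge is matched with probability exactly $\frac56x_{ia}$.

\paragraph{Second-stage structure.} By Fact~\ref{fact:round}, we may assume that, given $\xi$, the offline nodes are available independently with probabilities $q_i=1-m_i\ge p_i$. Let $r_i=q_i/m_i$.

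\begin{fact}\label{fact:basic}
We have $c_i\le\min\{\frac{21}{41},\ 0.4221+0.2p_i,\ 0.3201+0.5p_i\}$. For both values of $\xi_i$,
\[
m_i\le0.9037-0.8p_i,\qquad q_i\ge0.113+0.75p_i,\qquad r_i\ge\max\{1.7p_i,\ 2.5p_i-0.29\}.
\]
\end{fact}

\section{Hardness}

We first prove Theorem~\ref{thm:hard}. The notation in this section is independent of the rest of the paper.

A Unique Games instance is a distribution over the edges $(u,v)$ of a bipartite graph, with a permutation $\pi_{uv}$ of $[R]$ on each edge. A labeling $l$ satisfies the edge if $\pi_{uv}(l(v))=l(u)$. We reduce from distinguishing value at least $1-\delta$ from value at most $\delta$, for a small constant $\delta$ and constant $R$. Let $\omega(v)$ be the marginal probability of $v$.

Fix $\rho\in(0,1)$, and let $T_\rho$ be the noise operator on $\{\pm1\}^R$. Write $(x\circ\pi)_k=x_{\pi(k)}$. Let $x^{\oplus k}$ be $x$ with coordinate $k$ flipped, and put $\partial_kG(x)=G(x)-G(x^{\oplus k})$ and $\Inf_k(G)=\frac14\|\partial_kG\|_2^2$. We use two standard facts \cite{OD14}. If $|F|\le1$, then $\sum_k\Inf_k(T_\rho F)\le\Gamma:=1/(1-\rho^2)$. Also, $\|T_\rho F\|_q\le\|F\|_2$ for $q=1+\rho^{-2}>2$.

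\paragraph{Construction.} The offline nodes are the pairs $(v,x)$ with $x\in\{\pm1\}^R$. For each $v$ and each even $a$, meaning $\prod_ka_k=1$, there is a first-stage node. It is adjacent to the nodes $(v,x)$ with $x$ at Hamming distance at most one from $a$, by edges of weight $\omega(v)2^{1-R}$.

For the second stage, sample $u$, and then two independent edges $(u,v)$ and $(u,v')$. Sample a uniform $z\in\{\pm1\}^R$, a $\rho$-correlated copy $x$ of $z$, and an independent $\rho$-correlated copy $x'$ of $-z$. The single second-stage node has edges of weight $2$ to $(v,x\circ\pi_{uv})$ and $(v',x'\circ\pi_{uv'})$.

\paragraph{Completeness.} Let $l$ have value at least $1-\delta$. Match the first-stage node of $(v,a)$ to the point obtained from $a$ by setting coordinate $l(v)$ to $1$. This is a matching of weight $1$. If both sampled edges are satisfied, the second-stage node is blocked only when $x_{l(u)}=x'_{l(u)}=1$. That event has probability $(1-\rho^2)/4$. Hence $\OptOn\ge3-4\delta-(1-\rho^2)/2$.

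\paragraph{Soundness.} Suppose that the value is at most $\delta$, and fix a first-stage matching. Let $F_v(x)$ indicate that $(v,x)$ is matched. Put $F_u(x)=\E_{v\mid u}F_v(x\circ\pi_{uv})$, $G_u=T_\rho F_u$, and $H_u=(G_u-\frac12)^+$. For $s,t\in[0,1]$,
\[
s+t-2st=\tfrac12-2(s-\tfrac12)(t-\tfrac12)\le\tfrac12+(s-\tfrac12)^++(t-\tfrac12)^+.
\]
So the value of the policy is
\begin{equation}\label{eq:sound}
2+\E_{u,z}\bigl[G_u(z)+G_u(-z)-2G_u(z)G_u(-z)\bigr]\le\tfrac52+2\,\E_{u,z}H_u(z).
\end{equation}

\begin{claim}
If $\Inf_k(G_u)\le\tau$ for all $k$, then $\E H_u^2\le3(\Gamma\tau^{q/2-1})^{1/q}$.
\end{claim}

\begin{proof}
Let $\phi=T_\rho H_u\ge0$ and $D=\max_k|\partial_k\phi|$. If $x$ is within distance one of $a$, then
\[
\phi(x)\le\tfrac12\bigl(\phi(a)+\phi(a^{\oplus1})\bigr)+\tfrac32D(a).
\]
In each cube the matched points are assigned to distinct even points $a$, and this stays true after permuting coordinates. Summing over the matched points and averaging over $v$ gives $\E[F_u\phi]\le\frac12\E\phi+\frac32\E D$. Since $T_\rho$ is self-adjoint,
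\[
\E H_u^2=\E[(G_u-\tfrac12)H_u]=\E[F_u\phi]-\tfrac12\E\phi\le\tfrac32\E D.
\]
Finally, $\|\partial_k\phi\|_q\le\|\partial_kH_u\|_2\le\|\partial_kG_u\|_2$. Hence $\E D\le(\sum_k\|\partial_k\phi\|_q^q)^{1/q}\le2(\Gamma\tau^{q/2-1})^{1/q}$.
\end{proof}

Let $\beta$ be the probability that $G_u$ has an influence larger than $\tau$. Label each such $u$ by an influential coordinate $k$. By convexity of influences, $\Inf_{\pi_{uv}^{-1}(k)}(T_\rho F_v)\ge\tau/2$ for at least a $\tau/2$ fraction of its neighbors $v$. Each $v$ has at most $2\Gamma/\tau$ coordinates of influence at least $\tau/2$; label it by a random one. The expected value of this labeling is at least $\beta\tau^2/(4\Gamma)$, so $\beta\le4\Gamma\delta/\tau^2$.

Now choose $\rho$ close to $1$, then $\tau$ small, and then $\delta$ small. The bound \eqref{eq:sound} tends to $5/2$, and the completeness bound tends to $3$. This proves Theorem~\ref{thm:hard}.\qed

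\section{From Matchings to Stars}

\begin{definition}[Loss of a star]
A \emph{star} is a set $K\subseteq I$ with \emph{shares} $\lambda_i\in[0,1]$. Given $\xi$, let $A\subseteq K$ contain each $i$ independently with probability $q_i$. The \emph{loss} of the star is
\[
L=\max_{\mathcal U,\mathcal U'}\ \frac12\,\E_A\Bigl[\Bigl(1-\sum_{i\in A}\lambda_i\Bigr)\bigl(\one[A\in\mathcal U]+\one[A\in\mathcal U']\bigr)\Bigr].
\]
The maximum is over families $\mathcal U,\mathcal U'\subseteq2^K$ such that $A\cup\{i\}\in\mathcal U'$ whenever $A\in\mathcal U$ and $i\notin A$.
\end{definition}

For each $\xi$, the loss is convex in $\lambda$. We use the notation
\[
\delta_i=1-\lambda_i,\qquad\mu_i=1-\tfrac12\delta_i,\qquad y_i=\lambda_ip_i,\qquad s_i=\delta_ip_i,\qquad Y=\sum_{i\in K}y_i.
\]

\begin{lemma}[Main Star Lemma]\label{lem:star}
Suppose that $Y\le1$ and that, for all distinct $i,j,k\in K$,
\begin{equation}\label{eq:overlap}
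o_{ij}\le s_i+s_j,\qquad o_{ij}+o_{ik}+o_{jk}\le\tfrac32(s_i+s_j+s_k).
\end{equation}
Then $\E_\xi L\le1-\frac56Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}, assuming Lemma~\ref{lem:star}]
Fix $\theta$. We first show that
\begin{equation}\label{eq:interlace}
\underline u_b(A\cup\{i\})\le\overline u_b(A)\qquad\text{for }i\notin A.
\end{equation}
Superimpose matchings attaining $\nu^{+b}(A\cup\{i\})$ and $\nu^{-b}(A)$, and identify the two copies of $b$. The resulting bipartite multigraph has maximum degree at most two, and $i$ has degree at most one. It splits into two matchings, one of which avoids $i$. Thus $\nu^{+b}(A\cup\{i\})+\nu^{-b}(A)\le\nu(A\cup\{i\})+\nu(A)$, which is \eqref{eq:interlace}.

Let $\lambda_{ib}=y^\theta_{ib}/p_i$, with $0/0=0$, and let $K_{bt}=\{i:w_{ib}\ge t\}$. We have $\sum_b\lambda_{ib}\le1$. So for either extreme price vector $u$, equation \eqref{eq:dual} gives
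\[
\nu(A)\ge\sum_b\Bigl(u_b+\sum_{i\in A}\lambda_{ib}(w_{ib}-u_b)^+\Bigr)
=\sum_b\int_0^\infty\Bigl[1-\Bigl(1-\sum_{i\in A\cap K_{bt}}\lambda_{ib}\Bigr)\one[u_b<t]\Bigr]dt.
\]
Average the two bounds. For fixed $b$ and $t$, condition on $\xi$ and on $A\setminus K_{bt}$. By \eqref{eq:interlace}, the events $\overline u_b<t$ and $\underline u_b<t$ define admissible families $\mathcal U$ and $\mathcal U'$ for the star $K_{bt}$. The constraints of \eqref{sdp} give the hypotheses of Lemma~\ref{lem:star}. Therefore
\[
\E\,\nu(A)\ge\sum_b\int_0^\infty\frac56\sum_{i\in K_{bt}}y^\theta_{ib}\,dt=\frac56\sum_{i,b}w_{ib}y^\theta_{ib}.
\]
Each stage thus collects at least $5/6$ of its SDP value. The $\epsilon$ in the theorem accounts only for solving the SDP and sampling the Gaussians to finite precision.
\end{proof}

\paragraph{An explicit bound on the loss.} Nodes of share zero can be removed from a star by conditioning on their availability. We may also assume that all $p_i<1$. Otherwise, multiply $p_i$ and the $o_{ij}$ by a factor tending to $1$, which preserves the constraints. Define
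\[
\ell_*=\tfrac{10}{17},\qquad\ell=\sum_i(2\lambda_i-1)^+\min\{p_i,\ell_*\}.
\]
Consider a star in which every share is at least $1/2$, except possibly that of one node. Call this node $0$ and its share $z$. If there is no such node, set $z=y_0=0$. Let
\[
P=\prod_{i\ne0}m_i,\qquad X=\frac12\sum_{i\ne0}\delta_ir_i,\qquad J=\sum_{i\ne0}(\lambda_i-\tfrac12)r_i.
\]

\begin{lemma}\label{lem:explicit}
Suppose that $z\le1/2$ and $\ell\ge\ell_*$, or that $z\in[0,1]$ and $\lambda_i=1$ for all $i\ne0$. Then
\begin{equation}\label{eq:explicit}
L\le P\Bigl[(1-2zq_0)X+1-q_0\min\bigl\{z(1+J),\tfrac{1+z}2\bigr\}\Bigr].
\end{equation}
In the first case, with $\psi_i=1-\mu_iq_i$, we also have
\begin{equation}\label{eq:product}
L\le P\bigl[(1-2y_0)X+1-\tfrac32y_0\bigr]\le(1-\tfrac32y_0)\prod_{i\ne0}\psi_i.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the availability of node $0$, which then contributes a share $\zeta\in\{0,z\}$. A set $A$ of the other nodes has probability $P\prod_{i\in A}r_i$. Sets of size at least two contribute nonpositive terms to the loss. Of these terms, we keep only those for pairs forced into $\mathcal U'$ by a singleton in $\mathcal U$.

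For a pair $\{i,j\}$, we have $1-\zeta-\lambda_i-\lambda_j\le-(\lambda_i-\frac12)-(\lambda_j-\frac12)$. Charge the second summand to $i$ and the first to $j$. Together with its charges, the membership $\{i\}\in\mathcal U$ contributes at most
\[
\tfrac12Pr_i\Bigl(\delta_i-\sum_{j\ne0,i}(\lambda_j-\tfrac12)r_j\Bigr).
\]
This is nonpositive. In the second case, $\delta_i=0$. In the first case, $r_j\ge1.7\min\{p_j,\ell_*\}$ shows that the sum is at least $0.85\ell-(\lambda_i-\frac12)\ge\delta_i$.

It remains to count the empty set, and the singletons in $\mathcal U'$. If $\emptyset\in\mathcal U$, then all singletons are in $\mathcal U'$. Since $\sum_{i\ne0} r_i=4X+2J$, the total is at most
\[
P\bigl[1-\zeta+\tfrac12\textstyle\sum_{i\ne0}r_i(\delta_i-\zeta)\bigr]=P\bigl[(1-2\zeta)X+1-\zeta(1+J)\bigr].
\]
If $\emptyset\notin\mathcal U$, the total is at most
\[
P\bigl[\tfrac{1-\zeta}2+\tfrac12\textstyle\sum_{i\ne0}r_i(\delta_i-\zeta)^+\bigr]\le P\bigl[(1-2\zeta)X+\tfrac{1-\zeta}2\bigr].
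\]
Averaging over $\zeta$ proves \eqref{eq:explicit}. In the first case $J\ge1/2$, so the minimum in \eqref{eq:explicit} is at least $\frac32z$. Now \eqref{eq:product} follows from $zq_0\ge y_0$ and $P(1+X)\le\prod_{i\ne0}\psi_i$.
\end{proof}

\section{Star Analysis}

We now prove Lemma~\ref{lem:star}. With $\eta=1-Y$, the goal is $6\,\E L\le1+5\eta$. When $Y\ge2/3$, convexity gives $e^{2.9\eta}\le1+5\eta$, so it is then enough to show $6\,\E L\le e^{2.9\eta}$.

\paragraph{Reduction to three types.} The vector $\lambda$ is a convex combination of share vectors with the same $Y$, each of one of the following types.
\begin{enumerate}
\item[(A)] $Y>2/3$, at most one share is in $(0,\frac12)$, $\ell\ge\ell_*$, and every share above $\frac12$ has its original value.
\item[(B)] $Y>2/3$, at most one share is in $(0,\frac12)$, and $\ell=\ell_*$.
\item[(C)] At most one share is in $(0,1)$, and either $Y\le2/3$ or $\ell<\ell_*$.
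\end{enumerate}
If $Y\le2/3$, take the vertices of $\{\lambda\in[0,1]^K:\sum_i\lambda_ip_i=Y\}$. Otherwise, use two kinds of moves. Each move changes two shares while preserving $Y$, and is carried out in both directions.

While two shares lie in $(0,\frac12)$, move them until one reaches $0$ or $\frac12$. This does not change $\ell$. When that move is unavailable, $\ell<\ell_*$, and two shares lie in $(0,1)$, move them until one is integral or $\ell=\ell_*$. The process terminates, because integral shares never move again. By convexity of $L$, it suffices to treat the three types.

\subsection{Types (B) and (C)}

These types need not satisfy \eqref{eq:overlap}, so we allow arbitrary correlations. A superscript $0$ or $1$ denotes the value of a quantity when all $\xi_i$ are $0$ or $1$, respectively.

\begin{claim}\label{claim:two}
Let $H=\sum_iH_i(\xi_i)$ have nondecreasing terms. If $H^0\ge a$ and $2H^0+H^1\ge2a+b$, then $\E e^{-H}\le(2e^{-a}+e^{-b})/3$.
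\end{claim}

\begin{proof}
By the rearrangement inequality, $\E e^{-H}$ is largest when all the $\xi_i$ coincide. It then equals $(2e^{-H^0}+e^{-H^1})/3$. By convexity and $H^1\ge H^0$,
\[
2e^{-a}+e^{-b}-2e^{-H^0}-e^{-H^1}\ge2e^{-H^0}(H^0-a)+e^{-H^1}(H^1-b)\ge0.\qedhere
\]
\end{proof}

\begin{fact}\label{fact:robust}
Consider a node with $\lambda\ge1/2$, and omit its index. Let $h=-\ln m$ and $\ell'=(2\lambda-1)\min\{p,\ell_*\}$. Let $\varphi=h-\frac38\delta r$ if $p\le2/3$, and $\varphi=-\ln\psi$ otherwise.
\begin{enumerate}
\item[(a)] $h^0\ge1.345p$ and $2h^0+h^1\ge5.4p$.
\item[(b)] $\varphi^1\ge\varphi^0\ge2y-0.655\ell'$ and $2\varphi^0+\varphi^1\ge6.9y-1.5\ell'$.
\item[(c)] For $X\ge0$ and $y_0\in[0,\frac12]$, we have $(1-2y_0)X+1-\frac32y_0\le e^{3X/4-\kappa}$, where $\kappa=\max\{2y_0-\frac1{16},\ 2.3y_0-0.112\}$.
\end{enumerate}
\end{fact}

\paragraph{Type (B).} Start from the first bound in \eqref{eq:product}. For each node with $p_i>2/3$, remove its term from $X$ at the cost of a factor $1+\frac12\delta_ir_i$. Apply Fact~\ref{fact:robust}(c) to what remains. This gives $L\le e^{-H}$ with $H=\kappa+\sum_{i\ne0}\varphi_i$. Since $\ell\le\ell_*$, part (b) gives
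\[
H^0\ge2Y-0.655\ell_*-\tfrac1{16}\ge1.552-2\eta,\qquad
2H^0+H^1\ge6.9Y-1.5\ell_*-0.336\ge5.681-6.9\eta.
\]
We have $2e^{-1.552}+e^{-2.577}<0.4997$. So Claim~\ref{claim:two} yields $6\,\E L\le e^{2.9\eta}$.

\paragraph{Type (C).} Let node $0$ be the fractional node, and let $u=Y-y_0$. Then $u\le2/3$. Claim~\ref{claim:two} and Fact~\ref{fact:robust}(a) give
\[
\E P\le\tfrac13(2e^{-1.345u}+e^{-2.71u})\le1-u.
\]
The last step holds at $u=0$ and $u=2/3$, and hence in between. If $Y\le2/3$, then \eqref{eq:explicit} gives $\E L\le(1-u)(1-y_0)\le(1-Y/2)^2\le1-\frac56Y$.

Otherwise $u<\ell_*$. Replace $J$ in \eqref{eq:explicit} by its lower bound $0.85u$. If the first term attains the minimum, then
\[
\E L\le(1-u)\bigl(1-y_0(1+0.85u)\bigr)\le1-\tfrac56(u+y_0).
\]
The last inequality is linear in $y_0$. It is clear at $y_0=0$, and at $y_0=1-u$ it follows from $u(1-u)(0.15+0.85u)\le0.65/4<1/6$.

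If the second term attains the minimum, then $z>1/2$. Counting node $0$ among the other nodes, the bound reads $L\le P(1+X)$. The argument for type (B) applies to it, because $\ell\le\ell_*$.

\subsection{Type (A)}

Call a node a \emph{core} if $\lambda_i>1/2$ and $p_i\ge1/5$. Cores satisfy \eqref{eq:overlap}. Call the remaining nodes with $\lambda_i\ge1/2$ \emph{fillers}. For a core $i$, define
\[
\bar\psi_i=\E\psi_i,\qquad\tau_i=\min\Bigl\{\frac{p_i}{1-p_i},\frac12\Bigr\},\qquad f_i=\frac{\mu_ic_i\sqrt{\tau_i}}{\bar\psi_i},\qquad d_i=\Bigl(1-\frac{f_i}{0.6\gamma}\Bigr)^+,
\]
\[
\pi_i=(s_i-0.2p_i+0.02)^+,\qquad\beta_i=0.243(1.2s_i+0.045\delta_i).
\]
Summing over the cores, $\sum s_i\le1-\ell\le7/17$. Also $\delta_i\le5s_i$, so $\sum\beta_i\le0.1426$.

\begin{fact}\label{fact:core}
Every core satisfies $\psi_i\le\min\{0.803,\ 0.887-0.75y_i\}$, $\mu_i(s_i+\pi_i)\le1.2s_i+0.045\delta_i$, and
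\[
-\ln\bar\psi_i\ge0.0557+1.59y_i+0.0295d_i+1.082\beta_i.
\]
\end{fact}

\begin{lemma}\label{lem:cores}
Let $b_2=-0.0785$, $b_3=0.0018$, and $b_4=0.0148$. Take $k\in\{2,3,4\}$ cores, numbered $1,\dots,k$. If $0\le N\le1$ and $N\le\exp\bigl(b_k-1.59(Y-\sum_{i=1}^ky_i)\bigr)$, then $6N\,\E\prod_{i=1}^k\psi_i\le e^{1.59\eta}$.
\end{lemma}

\begin{proof}
We have $\Cov(\psi_i,\psi_j)=\mu_i\mu_jc_ic_jC(\rho_{ij})$ and $\max\{\rho_{ij},-\frac12\}\le o_{ij}/(\sigma_i\sigma_j)-\sqrt{\tau_i\tau_j}$. Since $c_ic_j\le1.05\sigma_i\sigma_j$, Fact~\ref{fact:gauss} gives
\[
\Cov(\psi_i,\psi_j)\le-0.032\,\bar\psi_i\bar\psi_jf_if_j+R_{ij},\qquad R_{ij}=\mu_i\mu_j\bigl(0.0336\,o_{ij}+0.0248(o_{ij}-p_ip_j)^+\bigr).
\]
From \eqref{eq:overlap} and $(p_i-\frac15)(p_j-\frac15)\ge0$, we get $(o_{ij}-p_ip_j)^+\le\pi_i+\pi_j$. Hence $6R_{ij}\le\beta_i+\beta_j$. For three cores with $\mu_1\ge\mu_2\ge\mu_3$, the constraints \eqref{eq:overlap} give
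\[
\sum_{i<j}\mu_i\mu_jo_{ij}\le\mu_3(o_{12}+o_{13}+o_{23})+(\mu_2-\mu_3)o_{12}\le\tfrac32\sum_i\mu_is_i.
\]
Thus $\sum R_{ij}\le0.0504\sum\mu_i(s_i+\pi_i)$, and so $6\cdot0.803\sum R_{ij}\le\sum\beta_i$, for every triple.

Write $\psi_i=\psi_i^0-\frac12\mu_ic_i\xi_i$, and truncate the expansion of the product after its quadratic terms. Bonferroni's inequalities give
\[
\E\prod_i\psi_i\le\prod_i\bar\psi_i+\sum_{i<j}\Cov(\psi_i,\psi_j)\prod_{l\ne i,j}\psi_l^0+\sum_{|T|=3}\ \prod_{i\in T}\frac{\mu_ic_i}6\prod_{l\notin T}\psi_l^0.
\]
In the positive terms, use $\psi_l^0\le0.803$ and $c_i\le21/41$. In the negative terms, use $\psi_l^0\ge\bar\psi_l(1+\sqrt2f_l/6)$ and $f_i\ge0.6\gamma(1-d_i)$. Let $d=\sum d_i$. For $k=2,3,4$, the negative terms have total size at least $\prod\bar\psi_i$ times, respectively,
\[
0.012096(1-d),\qquad0.012096(3-2d)+0.00525(1-d),\qquad0.8\cdot0.012096(6-3d).
\]
It follows that $6\,\E\prod\psi_i\le6e^{-a_k+0.0295d}\prod\bar\psi_i+W_k$, where $\beta=\sum\beta_i$ and
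\[
(a_2,a_3,a_4)=(0.012,\ 0.0415,\ 0.058),\qquad(W_2,W_3,W_4)=(\beta,\ 0.004+\beta,\ 0.012+1.205\beta).
\]
By Fact~\ref{fact:core},
\[
6N\,\E\prod\psi_i\le e^{1.59\eta}e^{-1.082\beta-g_k}+W_k,\qquad g_k=0.0557k+1.59+a_k-b_k-\ln6.
\]
Here $g_2\ge0$, $g_3\ge0.005$, and $g_4\ge0.064$. For $k\le3$, we have $1.082\beta+g_k\ge1.082W_k$ and $W_k\le0.147$. For $k=4$, we have $1.082\beta+g_4\ge1.106W_4$ and $W_4\le0.184$. In both cases $e^{-1.082\beta-g_k}\le1-W_k$, which proves the lemma.
\end{proof}

We next bound the other nodes. For any node $j$, put $\tilde q_j=\frac16(1+5p_j)-\frac19c_j$. Let $M$ be a multilinear polynomial in $m_1,m_2$ with nonnegative coefficients. Since $m_i^0\le2m_i^1$, we have $M^1\le M\le M^1(2-\xi_1)(2-\xi_2)$. Hence $\E M\le3M^1$ and $\E[M\xi_j]\ge\E M/9$. So, for any correlations,
\begin{equation}\label{eq:extra}
\E[Mq_j]\ge\tilde q_j\,\E M.
\end{equation}

\begin{fact}\label{fact:filler}
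Every filler satisfies $\psi_j\le e^{-1.86y_j}$ and $1-\mu_j\tilde q_j\le\min\{e^{-1.59y_j-0.0806},\ e^{-1.86y_j-0.028}\}$. Also, $1-\frac32y_0\le\min\{e^{-1.59y_0+0.0018},\ e^{-1.86y_0+0.025}\}$.
\end{fact}

We now apply \eqref{eq:product}, according to the number of cores.
\begin{enumerate}
\item \emph{Four or more cores.} Apply Lemma~\ref{lem:cores} to the four with the largest $y_i$. For the others, use $\psi_i\le0.887-0.75y_i$. The fifth has $y_i\le1/5$, so $\psi_i\le e^{-1.59y_i+0.013}$. All later ones have $y_i\le1/6$, so $\psi_i\le e^{-1.59y_i}$. With Fact~\ref{fact:filler}, this gives the required $N$.
\item \emph{Three cores.} Apply Lemma~\ref{lem:cores} and Fact~\ref{fact:filler}.
\item \emph{No cores.} Here $L\le e^{-1.86Y+0.025}\le\frac16e^{1.86\eta}$.
\item \emph{One core.} As $p_1\ge1/5$, we have $\bar\psi_1\le\frac56u$ with $u=1-y_1$. If there is a filler, apply \eqref{eq:extra} to it to get $\E L\le\frac56ue^{-1.86(u-\eta)}\le\frac16e^{1.86\eta}$. Otherwise $\E L\le\frac56(y_0+\eta)(1-\frac32y_0)\le\frac5{36}+\frac56\eta$.
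\item \emph{Two cores, with a filler or with $y_0\ge0.26$.} Apply Lemma~\ref{lem:cores}. If there is a filler, first apply \eqref{eq:extra} to it. If $y_0\ge0.26$, use $1-\frac32y_0\le e^{-1.59y_0-0.08}$.
\end{enumerate}

\paragraph{The tight case.} It remains to treat two cores, no fillers, and $y:=y_0<0.26$. Let
\[
\omega=1-y_1-y_2=y+\eta,\qquad S=s_1+s_2,\qquad t=p_1+p_2-1=S-\omega,\qquad\Delta=|p_1-p_2|.
\]
Also let $Q=(1-p_1)(1-p_2)=\frac14((1-t)^2-\Delta^2)$ and $\bar\lambda=\frac12(\lambda_1+\lambda_2)$. The condition $\ell\ge\ell_*$ gives $\omega+S\le7/17$. Put
\[
M=P(1+X)=\bar\lambda m_1m_2+\tfrac12(\delta_1m_2+\delta_2m_1).
\]
With $V=36\Cov(m_1,m_2)$, expanding the expectation gives
\begin{equation}\label{eq:phi}
36\,\E M=\Phi+15\omega(1-t),\qquad\Phi:=15(\lambda_1\sigma_1^2+\lambda_2\sigma_2^2)-\bar\lambda(5Q-V).
\end{equation}

\begin{fact}\label{fact:pair}
In this setting, $\Phi+2.19\Delta^2+\max\{6\omega^2,\ 11.25\,\omega t^+\}\le6-2\omega$.
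\end{fact}

\begin{fact}\label{fact:poly}
Let $B(y)=1+\frac{13}6y+\frac32y^2$ and $v=(1-1/B(y))/(1.96-1.25y)$. For $0\le y\le0.26$,
\[
B(y)(0.911-1.216y)\le1,\qquad v\le y+\tfrac1{18}(\tfrac16-y)^+,\qquad0.96\,vB(y)^2\le2.5y.
\]
\end{fact}

\emph{Suppose that $z\le1/6$.} We have $P(1+J+2X)=\frac12(m_1+m_2)$ and $1+z\ge7z$. So \eqref{eq:explicit} gives $L\le M-\frac y2\min\{m_1+m_2,\ 7m_1m_2\}$. Since $m_i\ge\frac12(1-p_i)$, we have $7m_1m_2\ge(m_1+m_2)\cdot3.5Q/(1-t)$. Also $\E[m_1+m_2]=\frac56(1-t)$. By \eqref{eq:phi},
\begin{align*}
36\,\E L&\le\Phi+15\eta(1-t)+15y(1-t-3.5Q)^+\\
&\le\Phi+30\eta+15y\bigl(\tfrac18+\tfrac34t^++\tfrac78\Delta^2\bigr)\le6+30\eta.
\end{align*}
The last step uses Fact~\ref{fact:pair} and $y\le\min\{\omega,1/6\}$.

\emph{Suppose that $z>1/6$.} By \eqref{eq:phi}, Fact~\ref{fact:pair}, and $\omega\le7/17$,
\begin{equation}\label{eq:EM}
6\,\E M\le B(\omega)-2.5\omega S\le B(y)-2.5yS+3.41\eta.
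\end{equation}
The bounds $r_i\ge2.5p_i-0.29$ and $\delta_i\ge s_i$ give $1+J\ge\alpha:=1.96-1.25\omega-0.96S$. As $\alpha\le2$, inequalities \eqref{eq:explicit} and \eqref{eq:extra} imply
\[
\E L\le\E M\cdot\bigl(1-\tilde q_0\min\{z\alpha,\tfrac{1+z}2\}\bigr).
\]

If the second term attains the minimum, then $z\ge1/3$. We claim that $\frac{1+z}2\tilde q_0\ge0.089+1.216y$. For $p_0<1/5$, the left side is at least $\frac19+\frac54y$. For $p_0\ge1/5$, Fact~\ref{fact:basic} bounds it below by
\[
\tfrac{1+z}2(0.1197+0.811p_0)=0.089775+1.2165y+(\tfrac12-z)(0.811p_0-0.05985).
\]
The claim, \eqref{eq:EM}, and Fact~\ref{fact:poly} give $6\,\E L\le1+3.41\eta$.

If the first term attains the minimum, we use $c_0\le1-p_0$ to get $z\tilde q_0\ge y+\frac1{18}(z-y)\ge v$. Write $B=B(y)$. Then $1-v\alpha=1/B+v(0.96S+1.25\eta)$, which is at most $1$. By \eqref{eq:EM} and Fact~\ref{fact:poly},
\[
6\,\E L\le1+S(0.96vB-2.5y/B)+(1.25vB+3.41)\eta\le1+5\eta.
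\]
This completes the proof of Lemma~\ref{lem:star}.\qed

\section{Discussion}

The approximation threshold for edge-weighted two-stage bipartite matching is $5/6$. Second moments suffice to reach it, and by Theorem~\ref{thm:hard} it is Unique-Games-hard to gain anything from higher ones. Our algorithm uses the room left by scaling down the first stage. The vertex-weighted algorithm of \cite{PSW25} does no such scaling, and we do not improve its ratio. It would be interesting to determine the edge-weighted threshold for three or more stages.

\appendix
\section{Deferred Proofs}\label{app}

We omit node indices where possible. We often use $u\le e^{u-1}$ in the form
\begin{equation}\label{eq:tangent}
a-by\le\tfrac bT\exp\bigl(\tfrac{Ta}b-1-Ty\bigr)\qquad(b,T>0).
\end{equation}

\begin{proof}[Proof of Fact~\ref{fact:gauss}]
By Plackett's identity, $C'(\rho)=e^{-t_*^2/(1+\rho)}/(8\pi\sqrt{1-\rho^2})$. This is increasing because $t_*^2>3-2\sqrt2=\max_{|\rho|<1}\frac{-\rho(1+\rho)}{1-\rho}$. So $C$ is increasing and convex, with $C(-1)=-\frac1{36}$, $C(0)=0$, and $C(1)=\frac1{18}$. By Jensen's inequality and $t_*^2<0.186$,
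\[
-C(-\tfrac12)=\frac1{8\pi}\int_0^{\pi/6}e^{-t_*^2/(1-\sin\phi)}\,d\phi\ge\frac1{48}e^{-6(\sqrt3-1)t_*^2/\pi}>0.016.
\]
The three bounds follow by taking chords.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:basic}]
The maximum of $c$ is at $p=20/41$. The maximum of $\gamma\sigma-ap$ is $\frac12(\sqrt{\gamma^2+a^2}-a)$. Taking $a=0.2$ and $a=0.5$ gives the linear bounds on $c$, and hence those on $m$ and $q$. The bounds on $r=1/m-1$ hold because the quadratics $(0.887-0.75p)(1+1.7p)$ and $(0.9037-0.8p)(0.71+2.5p)$ are below $0.9997$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:robust}]
(a) The first bound follows from $m\le0.9037-0.8p$ and \eqref{eq:tangent}. For the second, consider three ranges. If $p<1/5$, then $h\ge\ln1.2+p\ge1.8p$. If $1/5\le p\le20/41$, put $\bar m=\frac56(1-p)$. Then $(m^0)^2m^1\le\bar m^3-\bar mc^2/12$, so
\[
2h^0+h^1-5.4p\ge3\ln1.2-3\ln(1-p)+\frac{0.126p}{1-p}-5.4p.
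\]
The right side is convex. At $p=0.405$, its value exceeds $0.0033$ and its derivative is below $0.0021$ in absolute value, so it is positive. If $p\ge20/41$, then $2h^0+h^1=\ln2-3\ln(1-p)$. By tangent lines, this is at least $\max\{5.4p,\ 6.9p-0.71\}$.

\medskip
(b) \emph{First let $p\le2/3$.} With $\varrho=m^0/m^1\in[1,2]$ and $m^0\ge1/3$, we have $\varphi^1-\varphi^0\ge\ln\varrho-\frac9{16}(\varrho-1)\ge0$. The other two inequalities are linear in $\lambda$. For $\lambda=1$, they follow from the bounds in the proof of (a) and from $-\ln(1-p)\ge2p-0.307$.

For $\lambda=1/2$, we have $\varphi=\chi(m)$, where $\chi(x)=-\ln x-\frac3{16}(\frac1x-1)$. We need $\varphi^0\ge p$ and $2\varphi^0+\varphi^1\ge3.45p$. Note that $\chi(0.52)>0.48$, that $0<-\chi'\le1.25$ on $[0.52,1]$, and that $-\chi'\ge1$ on $[\frac13,0.52]$. So $\varphi^0\ge p$ follows from $m\le0.904-0.8p$ when $p\le0.48$, and from $m\le1-p$ otherwise. For the sum there are three ranges.
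\begin{itemize}
\item If $p<1/5$, then $r\le1.25h$, so $\varphi\ge0.76h\ge1.3p$.
\item If $1/5\le p\le1/2$, then $c\le1-p$ gives $2r^0+r^1\le\frac{1+3p}{1-p}\le10.4p$. Now use (a).
\item If $1/2\le p\le2/3$, the sum is $\ln2-3\ln(1-p)-\frac3{16}\cdot\frac{1+3p}{1-p}$. This is concave, with values above $1.83$ and $2.301$ at the two ends.
\end{itemize}

\emph{Now let $p>2/3$.} Here $\psi^0=1-\mu p$ and $\psi^1=1-\frac12\mu(1+p)$, so $\varphi^1\ge\varphi^0$. We have $\varphi^0\ge2\mu p-0.307=2y+s-0.307$. Also $s+0.655\ell'\ge1/3$, by linearity in $\lambda$. This proves the bound on $\varphi^0$.

The derivative of $2\varphi^0+\varphi^1$ in $p$ is $2\mu/\psi^0+\mu/(2\psi^1)$, which increases with $p$. At $p=2/3$ we have $\psi^1\le\frac34\psi^0$, so the derivative is at least $4(1+\lambda)/(2-\lambda)\ge6.9\lambda$. It therefore suffices to check these formulas at $p=2/3$. Tangent lines at $\psi^0=4/9$ and $\psi^1=3/10$ give
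\[
2\varphi^0+\varphi^1\ge5.825-\tfrac92\psi^0-\tfrac{10}3\psi^1.
\]
The right side is linear in $\lambda$. It exceeds $2.32$ at $\lambda=1/2$ and $3.76$ at $\lambda=1$. The required values are $2.3$ and $4.6-\frac{15}{17}<3.72$.

\medskip
(c) Let $D=\frac32+2X$. The left side is $1+X-Dy_0$. By \eqref{eq:tangent}, it is at most $e^{3X/4-Ty_0+k(D)}$, where
\[
k(D)=\ln\frac DT+\frac T2+\frac T{4D}-1-\frac38\Bigl(D-\frac32\Bigr).
\]
On $D\ge3/2$, the maximum is at the larger root of $3D^2-8D+2T$. For $T=2$, this is $D=2$, with $k=1/16$. For $T=2.3$, it is $D=1.8277\ldots$, with $k<0.1119$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:core}]
By Fact~\ref{fact:basic},
\[
\mu q\ge\mu(0.113+0.75p)=0.113+0.75y+\delta(0.375p-0.0565).
\]
With $\mu\ge3/4$ and $p\ge1/5$, this gives both bounds on $\psi$.

The second claim is clear if $\pi=0$. Otherwise it reads $p(\delta^2-0.9\delta+0.2)+0.055\delta-0.02\ge0$. This is linear in $p$. At $p=1/5$ and at $p=1$, it is a quadratic in $\delta$ with negative discriminant.

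For the last claim, let $v_0=1.5p-0.5$ and $v=1-1.8\bar\psi=v_0-\delta(0.4+v_0/2)$. Then $v\ge-0.35$ and $1.59(y-\frac13)=1.06v-0.159\delta(5p-1)$. Also $1.082\beta\le\delta(0.316p+0.012)$ and $\ln1.8-0.53\ge0.0577$. So it suffices to prove
\[
D:=g(v)+0.002+\delta(0.479p-0.171)-0.0295d\ge0,\qquad g(v)=-\ln(1-v)-1.06v.
\]
We use $g\ge-0.00174$, and $g(v)\ge0.407v^2-0.06v$ for $v\ge-0.35$.

\emph{Case $p\le1/3$.} Put $u=-v\in[0,0.35]$ and $u_0=-v_0\in[0,0.2]$. Here $f=\gamma\mu p/\bar\psi$, which gives $d=(3u-0.3\delta)/(1+u)$. Hence
\[
D\ge0.47u^2-0.0285u+0.002-\delta(0.1645-0.479p).
\]
On this range, $0.1645-0.479p\le1.1(u_0+0.012)(0.4-u_0/2)$. The subtracted term is thus at most $1.1(u_0+0.012)(u-u_0)\le0.275(u+0.012)^2$. So $D\ge0.195u^2-0.0351u+0.00196>0$.

\emph{Case $1/3\le p\le1/2$.} Here $c\sqrt\tau\ge\gamma/3$, so $d\le(1-\mu/(1-v))^+$. Also $0.479p-0.171\ge0.319v_0-0.01134$. If $v\ge\delta/2$, then $d=0$ and $v_0\ge0.9\delta$, so $D\ge0.00026+\delta(0.287\delta-0.01134)>0$. Otherwise $d\le\delta/2-v+\delta v/2$. Using $v\le v_0$ and then $v_0\ge v+0.4\delta$, we get
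\[
D\ge0.4v^2-0.0305v+0.002+\delta(0.3v+0.12\delta-0.0261).
\]
Minimizing over $\delta$ leaves at least $0.2125v^2+0.002125v+0.00058>0$.

\emph{Case $p\ge1/2$.} Here $0.479p-0.171\ge0.0685$, and
\[
\frac f{0.6\gamma}\ge\frac{2\mu(1-p)}{1-v}=\frac43-\frac{1.2\delta}{1-v}.
\]
If $v\le0.3$, then $d\le1.72\delta$, so $D\ge g(v)+0.002>0$. If $v\ge0.3$, then $g(v)\ge0.038\ge0.0295d$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:filler}]
If $p<1/5$, then $c=0$ and $\psi=1-\mu\tilde q=1-\frac1{12}(1+\lambda)(1+5p)$. The bilinear inequality $\lambda+5p\ge\frac12+\frac{15}2\lambda p$ holds at the corners of $[\frac12,1]\times[0,\frac15]$, so $\psi\le\frac78-\frac{25}{24}y$. For $T\ge25/16$, the function $(\frac78-\frac{25}{24}y)e^{Ty}$ increases on $[0,\frac15]$. It is thus at most $\frac23e^{T/5}$, which gives the claims.

Otherwise $\lambda=1/2$ and $p=2y$. Fact~\ref{fact:basic} gives $\psi\le0.9278-1.2y$ and $1-\mu\tilde q\le0.9017-\frac76y$. Apply \eqref{eq:tangent} to these two bounds and to $1-\frac32y_0$.
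\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:pair}]
We first show that
\begin{equation}\label{eq:V}
V\le\omega-Q+R,\qquad R:=\tfrac12t^++0.275\Delta^2+0.257(\Delta-0.024)^+.
\end{equation}
By \eqref{eq:overlap}, $o_{12}-p_1p_2\le S-p_1p_2=\omega-Q$. If $\omega>Q$, then Fact~\ref{fact:gauss} gives $V\le2.1(\omega-Q)$. Moreover, $\omega-Q\le\frac12(\omega+S)-\frac14+\frac14\Delta^2\le\frac14\Delta^2$. This gives \eqref{eq:V}.

If $\omega\le Q$, then $V\le-\gamma_1\gamma_2(Q-\omega)$, where $\gamma_i=c_i/\sigma_i\ge\min\{\gamma,2(1-p_i)\}$. Hence
\[
1-\gamma_1\gamma_2\le\max\{0,\ \gamma(t+\Delta-0.024),\ 2t+\Delta^2\}.
\]
Since $Q-\omega\le\min\{Q,p_1p_2\}\le1/4$, we again get \eqref{eq:V}.

Substituting \eqref{eq:V} into the definition of $\Phi$ and expanding gives
\[
\Phi\le6-2\omega-3S-9t^2-6\Delta^2+R+\sum_{i=1,2}\Bigl[12s_i(p_i-\tfrac12)-\delta_i\bigl(3(1-p_i)t+\tfrac\omega2\bigr)\Bigr].
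\]
If $t\ge0$, the sum is at most $6S(t+\Delta)$. If $t=-\tau<0$, then $\tau\le\omega\le7/17$ and $p_i\ge1/5$. The $i$th term is then at most
\[
s_i\bigl[2\tau+(p_i-\tfrac12)(12-5\tau/p_i)\bigr]\le s_i(2\tau+6\Delta).
\]
Maximizing over $\Delta$ shows that
\[
6S\Delta+0.257(\Delta-0.024)^+-3.535\Delta^2\le2.55S^2+0.22S.
\]
Let $G=6-2\omega-\Phi-2.19\Delta^2$. We must show that $G\ge\max\{6\omega^2,\ 11.25\omega t^+\}$.

If $t\ge0$, then $t\le S$ and $6St-9t^2\le S^2$, so $G\ge S(2.28-3.55S)$. Since $\omega+t=S$ and $\omega\le\frac7{17}-S$,
\[
6\omega^2\le6S\min\{S,\tfrac7{17}-S\},\qquad11.25\,\omega t\le11.25S\min\{\tfrac S4,\tfrac7{17}-S\}.
\]
Both quantities are at most $S(2.1-3.55S)$.

If $t=-\tau<0$, then $G\ge2.78S-2.55S^2-2S\tau+9\tau^2$. Here $\omega=S+\tau$, and $2.78\ge6.75(\tau+2S)$. Therefore $G-6\omega^2\ge4.95S^2-7.25S\tau+3\tau^2\ge0$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:poly}]
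The first expression is concave for $y\ge0$. Its maximum, at $y=0.2066\ldots$, is below $0.998$. For the second claim, let $A=B(y)(1.96-1.25y)\ge1.96$. Expanding gives $(v-y)A\le y(0.207-1.43y)$ on $[0,0.26]$. This is negative for $y\ge1/6$. For $y\le1/6$ it is at most $\frac{1.96}{18}(\frac16-y)$, because $1.43y^2-0.316y+0.01814>0$. Finally,
\[
\frac{vB(y)^2}y=\frac{(\frac{13}6+\frac32y)B(y)}{1.96-1.25y}
\]
is increasing, and at $y=0.26$ it is below $2.604<2.5/0.96$.
\end{proof}

\end{document}
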